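\documentclass{amsart}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{Cor}[THM]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transience and angular convergence of rank-$n$ martingales]{A short proof of transience and angular convergence for rank-$n$ martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Neel's theorems on the transience and the angular convergence of rank-$n$ martingales on Cartan-Hadamard manifolds. Both follow from the submartingale convergence theorem and one bounded radial function whose drift is strictly positive everywhere. The argument also strengthens the angular theorem. No lower curvature bound is needed, the upper bound $-(2+\eps)/r^2$ is relaxed to $-(1+\eps)/(r^2\log r)$, and rank $2$ is covered under the bound $-\eps/r^2$.
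\end{abstract}

\maketitle

\section{Introduction}

We revisit the long-time behavior of rank-$n$ martingales on a Cartan-Hadamard manifold $M$. At each instant such a process moves like Brownian motion in some $n$-dimensional subspace of the tangent space. The leading example is Brownian motion on a minimal submanifold, but in general there is neither a submanifold nor a Markov property. Neel \cite{Neel} proves two main theorems about these processes, one on transience and one on angular convergence. Our purpose is to derive both, at full strength, from a single short computation.

Fix polar coordinates $(r,\theta)$ around $p\in M$, and write $K$ for the sectional curvature of any plane containing $\partial_r$. The relevant curvature condition is that, for some $\eps>0$ and $R>1$,
\begin{equation}\label{Eqn:Curv}
K\leq -\frac{1+2\eps}{r^2\log r}\quad\text{for $r>R$.}
\end{equation}

Markvorsen and Palmer \cite{MP1} used capacity estimates to prove that complete minimal submanifolds of $M$ are transient if $n\geq3$, or if $n=2$ and the curvature has a negative upper bound. They later gave an integral test \cite{MP2}. As noted in \cite{Neel}, a stochastic proof for $M=\bR^m$ and $n\geq 3$ is due to Stroock \cite[Theorem 5.23]{Stroock}. Neel's first theorem \cite[Theorem 5]{Neel} says that every rank-$n$ martingale is transient if $n\geq3$, or if $n=2$ and \eqref{Eqn:Curv} holds. It is Theorem \ref{THM:Trans} below, and for minimal submanifolds it reads as follows.

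\begin{Cor}\label{Cor:Trans}
A properly immersed minimal submanifold of dimension $n$ in a Cartan-Hadamard manifold is transient if $n\geq3$, or if $n=2$ and \eqref{Eqn:Curv} holds.
\end{Cor}

Neel's second theorem \cite[Theorem 12]{Neel} assumes that $M$ is radially symmetric, that $n\geq3$, and that $-a^2\leq K\leq-(2+\eps)/r^2$ for large $r$. It concludes that the angle converges, that its limit is not deterministic, and that the limit is probably near the initial angle if the process starts far from $p$. Theorem \ref{THM:Angle} reaches all three conclusions under weaker hypotheses. In particular, it extends \cite[Corollary 3]{Neel}.

\begin{Cor}\label{Cor:Harm}
Let $N$ be a properly immersed minimal submanifold of dimension $n$ in a Cartan-Hadamard manifold that is radially symmetric around $p$. Suppose that $n\geq3$ and \eqref{Eqn:Curv} holds, or that $n=2$ and $K\leq-\eps/r^2$ for some $\eps>0$ and all large $r$. Then $N$ carries a non-constant bounded harmonic function.
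\end{Cor}

The only earlier proofs we know in the generality of rank-$n$ martingales are those of \cite{Neel}. The transience proof there uses test functions that work only away from $p$. It therefore needs an exit time estimate and limits of hitting probabilities, and for $n=2$ it also uses asymptotics for a Jacobi field and its derivative. The angular proof estimates the quadratic variation and the drift of the angle separately, with two further test functions, and restarts the process after each return to a ball.

All of these steps can be omitted. We construct a bounded radial function $u$ whose drift is strictly positive on the whole of $M$ (Lemma \ref{Lem:Radial}). Then the radius converges, and strict positivity rules out a finite limit. In the radially symmetric case the drift of this same $u$ dominates that of $\theta$, so the coordinates of $\theta$, cut off near $p$, are differences of bounded submartingales. The derivative of the warping function appears in both drifts and never has to be bounded above, which is why the lower curvature bound disappears.

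The ingredients have precedents. Inequality \eqref{Eqn:Radial} and the integral test \eqref{Eqn:Test} are known for submanifolds \cite{MP2,HMP}, and the passage from \eqref{Eqn:Curv} to the integral test is due to Milnor \cite{Milnor}. Proving convergence of a manifold-valued martingale through bounded convex functions is classical \cite{Emery}. Barriers of the form ``radial function plus angular function'' are used for elliptic equations on $M$ itself by Casteras, Heinonen and Holopainen \cite[Section 4]{CHH}, who follow V\"ah\"akangas. The use of half-spaces to exclude a deterministic limit is Neel's idea \cite[Lemma 11]{Neel}. Our contribution is the choice of $u$, with the observation that it controls both radius and angle uniformly over all $n$-planes.

No result of \cite{Neel} is used. We do not reprove its auxiliary theorems on quadratic variation, which are no longer needed, or the theorem for pinched curvature that it quotes from the literature.

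\section{Definitions and preliminary results}

\subsection{Rank-$n$ martingales}

Throughout, $(M,g)$ is a smooth Cartan-Hadamard manifold of dimension $m$, and $2\leq n<m$. A rank-$n$ martingale is a continuous process $X_t$ on $M$, adapted to a filtration $(\sF_t)$, that locally solves an It\^o equation $dX_t=\sum_{i=1}^n v_{i,t}\,dW^i_t$. Here the $W^i$ are independent Brownian motions, and the $v_{i,t}$ are continuous, adapted, orthonormal vectors spanning an $n$-plane $\Lambda_t\subset T_{X_t}M$. The initial distribution is arbitrary. The process runs until its explosion time $\zeta$, so a path that stays in a compact set has $\zeta=\infty$. We write $r_t=r(X_t)$ and $\theta_t=\theta(X_t)$.

For $f\in C^2(M)$ and a tangent $n$-plane $\Lambda$ with orthonormal basis $v_1,\ldots,v_n$, put
\[
Lf(\Lambda)=\sum_{i=1}^n\nabla^2f(v_i,v_i).
\]
This is a continuous function of $\Lambda$, and the $n$-planes over a compact subset of $M$ form a compact set. Inequalities involving $L$ are asserted for all $n$-planes at the points in question. It\^o's formula takes the form
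\begin{equation}\label{Eqn:Ito}
d\bigl(f(X_t)\bigr)=\sum_{i=1}^n df(v_{i,t})\,dW^i_t+\tfrac12Lf(\Lambda_t)\,dt .
\end{equation}

\subsection{Comparison geometry}\label{Sect:Compare}

Let $k\geq0$ be a smooth function on $[0,\infty)$ such that $K\leq-k(r)$. We call the solution of
\[
G''=kG,\qquad G(0)=0,\quad G'(0)=1
\]
a \emph{comparison function}. It satisfies $G'\geq1$ and $G\geq r$. The Hessian comparison theorem \cite[Theorem A]{GW} states that $\nabla^2r\geq(G'/G)(g-dr\otimes dr)$ away from $p$. Let $\vphi$ be the angle between $\partial_r$ and $\Lambda$, so that $\cos^2\vphi=\sum_i dr(v_i)^2$. Taking the trace over $\Lambda$ gives, for any $C^2$ function $U$ with $U'\geq0$,
\begin{equation}\label{Eqn:Radial}
L\bigl(U(r)\bigr)\geq U''\cos^2\vphi+(n-\cos^2\vphi)\,U'\,\frac{G'}{G}\quad\text{for $r>0$.}
\end{equation}

To bound $G$ from below we use Sturm's argument. Suppose that $h>0$ and $h''\leq kh$ on $[A,\infty)$, where $A>0$. For small $b>0$, the function $y=G-bh$ satisfies $y(A)>0$, $y'(A)>0$ and $y''\geq ky$. As long as $y$ is positive it is convex, hence increasing, so it never vanishes. Thus $G\geq bh$ on $[A,\infty)$. For $h=r(\log r)^{1+\eps}$ we have
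\[
\frac{h''}{h}=\frac{1+\eps}{r^2\log r}\Bigl(1+\frac{\eps}{\log r}\Bigr),
\]
and therefore
\begin{equation}\label{Eqn:Milnor}
k\geq\frac{1+2\eps}{r^2\log r}\ \text{ for large $r$}\quad\Longrightarrow\quad\int_1^\infty\frac{dr}{G}<\infty .
\end{equation}

\subsection{Two lemmas}

The first lemma is the submartingale convergence theorem, stated so as to allow for explosion.

\begin{Lemma}\label{Lem:Sub}
Let $f\in C^2(M)$ satisfy $Lf\geq0$, and suppose that $|f(X_t)|$ is almost surely bounded on $[0,\zeta)$ by a deterministic constant. Then, almost surely, $f_\zeta=\lim_{t\to\zeta}f(X_t)$ exists and $\int_0^\zeta Lf(\Lambda_t)\,dt<\infty$. Moreover, for each $t\geq0$,
\[
f(X_t)\leq\E[f_\zeta\mid\sF_t]\quad\text{almost surely on $\{t<\zeta\}$.}
\]
\end{Lemma}

\begin{proof}
By \eqref{Eqn:Ito}, $f(X_t)-\frac12\int_0^tLf(\Lambda_s)\,ds$ is a continuous local martingale on $[0,\zeta)$. It is bounded above, so it has a finite limit. Hence the non-decreasing integral is bounded, and both terms converge. The stopping times $\tau_j=j\wedge\inf\{t:r_t\geq j\}$ are less than $\zeta$ and increase to $\zeta$. Optional stopping gives $f(X_{t\wedge\tau_j})\leq\E[f(X_{\tau_j})\mid\sF_t]$, and we let $j\to\infty$.
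\end{proof}

The second lemma supplies the function on which both theorems rest.

\begin{Lemma}\label{Lem:Radial}
Let $G$ be a comparison function with $\int_1^\infty G^{-\alpha}\,dr<\infty$, where $0<\alpha\leq n-1$. There is a bounded $C^2$ function $u=U(r)$ on $M$, with $U$ strictly increasing to $0$, such that
\[
Lu>0\ \text{ on $M$}\qquad\text{and}\qquad Lu\geq(n-1-\alpha)\frac{G'}{G^{1+\alpha}}\ \text{ for $r\geq1$.}
\]
\end{Lemma}

\begin{proof}
Choose a bounded $C^1$ function $w$ on $(0,\infty)$ with $w'>0$ and with $w=rG^\alpha$ on $(0,1]$. Set
\[
U(r)=-\int_r^\infty\frac{w(s)}{G(s)^\alpha}\,ds .
\]
Near $p$ the function $u$ is $r^2/2$ plus a constant, so it is smooth there, and $Lu=n$ at $p$. Away from $p$, \eqref{Eqn:Radial} gives
\[
Lu\geq\frac{w'}{G^\alpha}\cos^2\vphi+\bigl(n-(1+\alpha)\cos^2\vphi\bigr)\frac{wG'}{G^{1+\alpha}} .
\]
Both terms are non-negative. The first is positive if $\cos\vphi\neq0$, and the second is positive if $\cos\vphi=0$. The last assertion follows because $w\geq w(1)\geq1$ for $r\geq1$.
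\end{proof}

\section{Transience of rank-$n$ martingales}

\begin{THM}\label{THM:Trans}
Let $X_t$ be a rank-$n$ martingale on a Cartan-Hadamard manifold. Suppose that either
\begin{enumerate}
\item $n=2$ and \eqref{Eqn:Curv} holds around some point, or
\item $n\geq3$.
\end{enumerate}
Then $r_t\to\infty$ as $t\to\zeta$, almost surely. More generally, this holds whenever some comparison function satisfies
\begin{equation}\label{Eqn:Test}
\int_1^\infty G^{1-n}\,dr<\infty .
\end{equation}
\end{THM}

\begin{proof}
If $n\geq3$, then $G=r$ satisfies \eqref{Eqn:Test}. If $n=2$ and \eqref{Eqn:Curv} holds, take $k$ to be $(1+2\eps)/(r^2\log r)$ times a cutoff that rises from $0$ to $1$ on $[R,R+1]$. Then \eqref{Eqn:Test} follows from \eqref{Eqn:Milnor}.

Now assume \eqref{Eqn:Test}, and take $u$ from Lemma \ref{Lem:Radial} with $\alpha=n-1$. By Lemma \ref{Lem:Sub}, along almost every path $U(r_t)$ converges and $\int_0^\zeta Lu(\Lambda_t)\,dt<\infty$. Since $U$ is strictly increasing, $r_t$ has a limit in $[0,\infty]$. If this limit were finite, the path would stay in a compact set. Then $\zeta=\infty$ and $Lu(\Lambda_t)$ would have a positive lower bound, so the integral would diverge.
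\end{proof}

If $N$ is a minimal submanifold, then $\Delta_N(f|_N)=Lf(TN)$, and Brownian motion on $N$ is a rank-$n$ martingale in $M$ with $\Lambda_t$ the tangent plane of $N$. For a proper immersion the explosion times in $N$ and $M$ agree. This proves Corollary \ref{Cor:Trans}.

\section{Angular convergence in the radially symmetric case}

\subsection{Basic computations}

From now on $g=dr^2+G(r)^2g_{\mS^{m-1}}$. The warping function $G$ is itself a comparison function, with $k=-K$, and \eqref{Eqn:Radial} is an equality. Regard $\theta$ as a map from $M\setminus\{p\}$ to $\mS^{m-1}\subset\bR^m$. Its Hessian is
\begin{equation}\label{Eqn:HessTheta}
\nabla^2\theta(v,v)=-|d\theta(v)|^2\,\theta-2\frac{G'}{G}\,dr(v)\,d\theta(v).
\end{equation}
The first term is the Hessian of the inclusion $\mS^{m-1}\subset\bR^m$. The second comes from the identity $\nabla_Y\partial_r=(G'/G)Y$ for $Y\perp\partial_r$. For a unit vector $v$ we have $|dr(v)|\leq1$ and $|d\theta(v)|\leq1/G$. Since $G'\geq1$, it follows that
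\begin{equation}\label{Eqn:LTheta}
|L\theta|\leq 3n\,\frac{G'}{G^2}.
\end{equation}

We also need the half-spaces $H_e=\{\ip{x}{e}\leq0\}$, where $x=r\theta$ denotes normal coordinates and $e\in\mS^{m-1}$. The boundary of $H_e$ is the fixed set of an isometric reflection. By uniqueness of geodesics it contains the geodesic through any two of its points, so $H_e$ is convex. In a Cartan-Hadamard manifold the distance to a closed convex set is convex, and the signed distance to a complete totally geodesic hypersurface is smooth (see \cite[Corollary II.2.5]{BH} and \cite{BO}). Hence
\begin{equation}\label{Eqn:Half}
f=\dist(\cdot,H_e)^3\quad\text{is $C^2$ and satisfies}\quad Lf\geq0 .
\end{equation}

\subsection{Results for rank-$n$ martingales}

The hypotheses of \cite[Theorem 12]{Neel} imply the first case of the following theorem, after increasing $R$.

\begin{THM}\label{THM:Angle}
Let $X_t$ be a rank-$n$ martingale on a Cartan-Hadamard manifold $M$ that is radially symmetric around $p$. Suppose that either
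\begin{enumerate}
\item $n\geq3$ and \eqref{Eqn:Curv} holds, or
\item $n=2$ and $K\leq-\eps/r^2$ for some $\eps>0$ and all large $r$.
\end{enumerate}
Then $\theta_\zeta=\lim_{t\to\zeta}\theta_t$ exists almost surely, and its law is not a point mass. Moreover, for each $\delta\in(0,1)$ there is a $\rho$, depending only on $M$, $n$ and $\delta$, such that $r_0>\rho$ implies $\Prob\bigl(\theta_\zeta\in B_\delta(\theta_0)\bigr)\geq1-\delta$, where $B_\delta(\theta_0)$ is the ball in $\mS^{m-1}$.
\end{THM}

\begin{proof}
In both cases $\int_1^\infty G^{-\alpha}\,dr<\infty$ for some $\alpha\in(0,1]$ with $\alpha<n-1$. In the first case, \eqref{Eqn:Milnor} allows $\alpha=1$. In the second, Sturm's argument applies to $h=r^\beta$, where $\beta>1$ and $\beta(\beta-1)=\eps$, and we take $\alpha\in(1/\beta,1)$. In particular, \eqref{Eqn:Test} holds and $X_t$ is transient. Let $u=U(r)$ be given by Lemma \ref{Lem:Radial} for this $\alpha$.

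Let $\Theta:M\to\bR^m$ be a smooth map equal to $\theta$ for $r\geq1$. There is a constant $C$, independent of the process, such that
\[
|L\Theta|\leq C\,Lu\quad\text{on $M$.}
\]
For $r\geq1$ this follows from \eqref{Eqn:LTheta} and Lemma \ref{Lem:Radial}, because $G^2\geq G^{1+\alpha}$ there. For $r\leq1$ it follows from $Lu>0$ and compactness.

\emph{Convergence.} For each $e\in\mS^{m-1}$, Lemma \ref{Lem:Sub} applies to the bounded function $Cu+\ip{\Theta}{e}$. By transience, $u(X_t)\to0$ and eventually $\Theta(X_t)=\theta_t$. Thus every coordinate of $\theta_t$ converges. The inequality in Lemma \ref{Lem:Sub}, taken over a countable dense set of $e$, gives
\begin{equation}\label{Eqn:Key}
\bigl|\Theta(X_t)-\E[\theta_\zeta\mid\sF_t]\bigr|\leq C\,|U(r_t)|\quad\text{almost surely on $\{t<\zeta\}$.}
\end{equation}

\emph{Concentration.} If $r_0>\rho\geq1$, then \eqref{Eqn:Key} at $t=0$ yields $\E[1-\ip{\theta_\zeta}{\theta_0}]\leq C|U(\rho)|$. By Markov's inequality,
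\[
\Prob\bigl(\theta_\zeta\notin B_\delta(\theta_0)\bigr)\leq\frac{C\,|U(\rho)|}{1-\cos\delta},
\]
which is at most $\delta$ for large $\rho$.

\emph{The limit is not deterministic.} Suppose that $\theta_\zeta=\xi$ almost surely, for a fixed $\xi$. By \eqref{Eqn:Key} and path continuity, almost surely $|\Theta(X_t)-\xi|\leq C|U(r_t)|$ for all $t<\zeta$. So if $\ip{\xi}{e}<0$, there is a deterministic $A$ such that $X_t\in H_e$ whenever $r_t>A$. Since $p\in H_e$, the function $f$ in \eqref{Eqn:Half} satisfies $0\leq f(X_t)\leq A^3$, and $f_\zeta=0$ by transience. Lemma \ref{Lem:Sub} then forces $f(X_t)=0$, so the whole path lies in $H_e$, almost surely.

Taking a countable dense set of such $e$ confines the path to the ray $\{x=s\xi:s\geq0\}$. That is, $x^\perp(X_t)\equiv0$, where $x^\perp$ is the component of $x$ orthogonal to $\xi$. But by \eqref{Eqn:Ito}, the quadratic variation of $x^\perp(X_t)$ grows at the rate $\sum_i|dx^\perp(v_{i,t})|^2$. This rate is positive, because $\ker dx^\perp$ is a line and $n\geq2$. We have reached a contradiction.
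\end{proof}

\subsection{The borderline curvature bound}

The following example is not needed for the proofs. It shows that the first case of Theorem \ref{THM:Angle} is false with $\eps=0$. By contrast, for Brownian motion on a radially symmetric manifold of dimension at least $3$, the critical constant is $1/2$ rather than $1$ \cite{March}.

On $\bR^4=\mathbb{C}^2$, take a smooth convex $G$ equal to $r$ near $0$ and to $r\log r$ for large $r$. This gives a Cartan-Hadamard manifold with $K=-1/(r^2\log r)$ for large $r$. Let $T\perp\partial_r$ be the unit vector field with $d\theta(T)=i\theta/G$, and evaluate $L$ on the $3$-planes $(\partial_r+T)^\perp$, for which $\cos^2\vphi=1/2$. Let $X_t$ be the diffusion generated by $L/2$, started away from $p$. Near $p$ its radius is a Bessel process of dimension $6$ run at half speed, so $X_t$ avoids $p$ and is a rank-$3$ martingale on $M$.

Put $F(r)=\frac12\int_1^r G^{-1}\,ds$, $V(r)=-\int_r^\infty sG^{-2}\,ds$ and $\psi=\exp(-iF(r))\,\theta$. From \eqref{Eqn:Radial}, \eqref{Eqn:HessTheta} and $rG'\geq G$ we obtain
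\[
L\theta=\frac{iG'-5/2}{G^2}\,\theta,\qquad LF=\frac{G'}{G^2},\qquad L\psi=-\frac{25}{8G^2}\,\psi,\qquad LV\geq\frac{2}{G^2}.
\]
So for each unit vector $e$, the process $2V(r_t)+\ip{\psi(X_t)}{e}$ is a local submartingale that is bounded above, and it converges. Since $r_t\to\infty$, it follows that $\psi(X_t)$ converges while $F(r_t)\to\infty$. Hence $\theta_t=\exp(iF(r_t))\,\psi(X_t)$ almost surely has no limit.

\subsection{Geometric consequences}

It remains to prove Corollary \ref{Cor:Harm}. For $y\in N$, let $\Phi(y)=\E_y[\theta_\zeta]\in\bR^m$, where the expectation refers to Brownian motion on $N$ started at $y$. The map $\Phi$ is bounded, and it is harmonic by the strong Markov property. By \eqref{Eqn:Key} at $t=0$, we have $|\Theta-\Phi|\leq C|u|$ on $N$, so $\Phi$ tends to $\theta_\zeta$ along almost every path. As $\theta_\zeta$ is not deterministic, some coordinate of $\Phi$ is non-constant.

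\begin{thebibliography}{99}

\bibitem{BO} R.~L. Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{CHH} J.-B. Casteras, E.~Heinonen, and I.~Holopainen, \emph{Existence and non-existence of minimal graphic and $p$-harmonic functions}, arXiv:1701.00953.

\bibitem{Emery} M.~\'Emery, \emph{Stochastic calculus in manifolds}, Springer, Berlin, 1989.

\bibitem{GW} R.~E. Greene and H.~Wu, \emph{Function theory on manifolds which possess a pole}, Lecture Notes in Math., vol. 699, Springer, Berlin, 1979.

\bibitem{HMP} I.~Holopainen, S.~Markvorsen, and V.~Palmer, \emph{$p$-Capacity and $p$-hyperbolicity of submanifolds}, arXiv:math/0610979.

\bibitem{March} P.~March, \emph{Brownian motion and harmonic functions on rotationally symmetric manifolds}, Ann. Probab. \textbf{14} (1986), 793--801.

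\bibitem{MP1} S.~Markvorsen and V.~Palmer, \emph{Transience and capacity of minimal submanifolds}, Geom. Funct. Anal. \textbf{13} (2003), 915--933.

\bibitem{MP2} S.~Markvorsen and V.~Palmer, \emph{How to obtain transience from bounded radial mean curvature}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3459--3479.

\bibitem{Milnor} J.~Milnor, \emph{On deciding whether a surface is parabolic or hyperbolic}, Amer. Math. Monthly \textbf{84} (1977), 43--46.

\bibitem{Neel} R.~W. Neel, \emph{Martingales arising from minimal submanifolds and other geometric contexts}, Illinois J. Math. \textbf{58} (2014), 323--357; arXiv:1210.4033. Statement numbers refer to the arXiv text.

\bibitem{Stroock} D.~W. Stroock, \emph{An introduction to the analysis of paths on a Riemannian manifold}, Math. Surveys Monogr., vol. 74, Amer. Math. Soc., Providence, RI, 2000.

\end{thebibliography}

\end{document}
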